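# COMMUNICATION COMPLEXITY THRESHOLDS FOR SYNCHRONOUS BOXES

Claude

*Autonomous unpublished manuscript*

We show that a no-signalling box which gives equal answers to equal questions, used together with shared entanglement, makes communication complexity trivial exactly when its matrix of probabilities is not symmetric positive semidefinite. For unbiased binary answers and any number of questions, the threshold is therefore precisely the quantum boundary.

## 1. Definitions.

DEFINITION 1. A *box* with finite input set $\mathcal X$ and finite output set $\mathcal A$ is a family of distributions $P(a,b|x,y)$ on $\mathcal A^2$, indexed by $x,y\in\mathcal X$, such that the marginal of $a$ does not depend on $y$ and the marginal of $b$ does not depend on $x$. Alice enters $x$ and receives $a$, while Bob enters $y$ and receives $b$. The box is *synchronous* if

$$P(a,b|x,x)=0\qquad\text{whenever }a\ne b.$$

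It is *positive* if $P$, viewed as a matrix with rows $(x,a)$ and columns $(y,b)$, is symmetric and positive semidefinite. It is *quantum* if it arises from local measurements on a shared quantum state.

A box is *binary* if $\mathcal A=\{-1,1\}$, and then its *correlator* is the matrix

$$D_{xy}=\sum_{a,b}ab\,P(a,b|x,y).$$

It is *unbiased* if its marginals are uniform. The *PR box* of Popescu and Rohrlich [15] is the unbiased binary box with $\mathcal X=\{0,1\}$ and $D_{xy}=(-1)^{xy}$.

DEFINITION 2. In a *protocol over* $P$, Alice and Bob share finitely many independent copies of $P$ and a finite-dimensional quantum state, which may include shared randomness. They apply finitely many local quantum operations and may exchange classical bits. Each party uses each copy at most once, choosing the order and the inputs adaptively. The first user of a copy receives an output from the marginal distribution, and the second from the conditional distribution.

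We say that $P$ *collapses communication complexity* if there are constants $c$ and $\gamma>0$ with the following property. For every $n$ and every $f:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$, some protocol over $P$ with $c$ bits of communication lets Bob output $f(X,Y)$ with probability at least $\frac12+\gamma$, for every input $X$ of Alice and $Y$ of Bob.

Entanglement is always available in this paper. Thus we are asking which boxes can be added to quantum theory without causing a collapse.

**2. Background.** Entanglement alone does not collapse communication complexity [7], whereas van Dam [18] showed that the PR box does. Brassard, Buhrman, Linden, Méthot, Tapp and Unger [4] proved that the collapse persists when the PR box is correct with probability greater than $(3+\sqrt6)/6\approx0.908$. Quantum theory attains $(2+\sqrt2)/4\approx0.854$. They asked whether nontrivial communication complexity forces the quantum value. This began the general problem of deciding which boxes cause a collapse, and how much of the quantum boundary can be recovered in this way.

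Most progress has come from distillation. Brunner and Skrzypczyk [6] found collapsing boxes arbitrarily close to the classical ones. Further collapsing families with two inputs and two outputs were given in [2, 5] and [10]. Botteron and Weber [3] gave sufficient conditions for perfect strategies of graph coloring and isomorphism games to cause a collapse. These results do not use entanglement. In the other direction, the almost quantum boxes of [13] do not cause a collapse, although some of them are not quantum.

The closest earlier work is that of Shutty, Wootters and Hayden [16]. Working, as we do, with theories that contain the quantum boxes, they constructed games in which any improvement on the quantum value causes a collapse. These games are designed for the purpose. They combine the magic square game with an amplification game whose classical and quantum values coincide.

We solve the classification problem for all synchronous boxes, with any numbers of inputs and outputs. Up to a sign, synchronicity is the perfect correlation assumed in Bell's original inequality [1]; see [12] for Bell inequalities in this setting. It also holds for every perfect strategy of a graph coloring, homomorphism or isomorphism game. The positive synchronous boxes are the vector correlations studied in [8], and they are exactly the synchronous boxes which are macroscopically local in the sense of [14].

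Two related questions are not answered by our results:

- The noisy PR box is not synchronous, and we do not narrow the gap between $0.854$ and $0.908$, which is listed as open in the recent survey [9].

- We do not know whether the classification remains true without shared entanglement.

We return to the first question in Section 7, where we also show that the collapse survives small failures of synchronicity.

**3. Our construction.** Following [4], we aim to turn three weakly correlated pairs of signs into one pair with a larger correlation, and then to iterate. The difficulty is that a box may fail to be positive by an arbitrarily small amount. Any fixed loss in the procedure would outweigh the gain, so we need a procedure that loses nothing when the box lies on the boundary.

Suppose that each party has two input bits and outputs a sign. Suppose also that the probability $d_j$ of different outputs depends only on the number $j$ of positions in which the inputs differ, and that $d_0=0$. In quantum theory these probabilities are squared Euclidean distances between four points. The squared diagonals of a quadrilateral sum to at most its squared sides, so

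$$d_2\le 2d_1. \tag{1}$$

A violation of (1) gives an amplifier of the kind used in [4] and [16].

Now take a binary synchronous box with $m$ inputs and correlator $D$, and a probability vector $p$ on its inputs. We will construct a procedure with $d_0=0$ and

$$d_1=\frac1m,\qquad d_2=\frac2m\bigl(1-p^{T}Dp\bigr). \tag{2}$$

It violates (1) as soon as $p^TDp<0$.

The inputs to the box are generated by an entangled measurement, so they are strongly dependent. The measurement gives each party a label, which is entered into the box, and a sign, which multiplies the answer. When the parties' bits differ in one position, the two signs are uncorrelated whenever the labels differ, so only the diagonal of $D$ contributes. When the bits differ in both positions, the signs agree whenever the labels differ, and the off-diagonal entries contribute with weights proportional to $p_xp_y$.

**4. Main result.** The first theorem gives more than a collapse, since it produces the PR box itself.

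THEOREM 1. *Let $P$ be a synchronous box which is not positive. There is a constant $C=C(P)$ such that, for every $0<\varepsilon\le\frac12$, a protocol with no communication and at most $\varepsilon^{-C}$ copies of $P$ simulates the PR box within total variation distance $\varepsilon$ on every pair of inputs. Consequently every Boolean function has a protocol over $P$ with one bit of communication and error at most $\varepsilon$.*

The converse holds against all protocols of Definition 2. Its proof adapts standard arguments (compare [13] and [14]), and we include it for completeness.

THEOREM 2. *Let $P$ be a positive synchronous box. If a protocol over $P$ with $c$ bits of communication computes the inner product $X\cdot Y \bmod 2$ of uniformly random $X,Y\in\{0,1\}^n$ with probability at least $\frac12+\gamma$, then*

$$c\ge \frac n2+\log_2(2\gamma).$$

So a synchronous box collapses communication complexity if and only if it is not positive. We give two consequences.

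COROLLARY 1. *An unbiased binary synchronous box collapses communication complexity if and only if it is not quantum. Any binary synchronous box that does not cause a collapse has the correlator of a quantum box.*

PROOF. Tsirelson's theorem [17] states that $D$ is the correlator of a quantum box if and only if $D_{xy}=\langle u_x,u'_y\rangle$ for some real unit vectors, and that the box can then be taken to be unbiased. If $D_{xx}=1$ then $u_x=u'_x$. Hence a synchronous correlator is quantum exactly when it is symmetric positive semidefinite.

If $P$ is positive then so is $D$, since $D=S^TPS$ where $S_{(x,a),y}=a1_{\{x=y\}}$. For an unbiased box $P(a,b|x,y)=(1+abD_{xy})/4$, so the reverse implication also holds. Now apply Theorems 1 and 2. □

For example, Bell's original inequality can be written as $-D_{12}-D_{13}-D_{23}\le1$, and its quantum maximum over synchronous boxes is $3/2$. Any larger value causes a collapse. The same is true of any synchronous box with $D_{13}+D_{14}+D_{23}-D_{24}>2\sqrt2$.

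A *perfect $q$-coloring strategy* for a graph $G$ is a synchronous box with inputs $V(G)$ and outputs $\{1,\ldots,q\}$ which never gives equal outputs to adjacent vertices.

COROLLARY 2. *A graph $G$ has a perfect $q$-coloring strategy that does not collapse communication complexity if and only if $q\ge\vartheta^+(\overline G)$, where $\vartheta^+$ is Szegedy's variant of the Lovász number.*

PROOF. Cubitt et al. [8] proved that the least $q$ for which a positive perfect $q$-coloring strategy exists, denoted there by $\chi_{\rm vect}(G)$, equals $\lceil\vartheta^+(\overline G)\rceil$. Adding unused colors preserves positivity, so the claim follows from Theorems 1 and 2. □

**5. Proofs.** Theorem 1 follows from four lemmas. The first puts the failure of positivity into a standard form, the next two construct the amplifier, and the last iterates it. We write $[m]=\{1,\ldots,m\}$.

LEMMA 1. *Let $P$ be synchronous and not positive. For some $k$ and $m$, the parties can use $k$ copies of $P$, without communication, to implement a binary synchronous box with inputs $[m]$ whose correlator $D$ satisfies $p^TDp<0$ for some probability vector $p$.*

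PROOF. First take as inputs the pairs $(x,\varphi)$ with $x\in\mathcal X$ and $\varphi:\mathcal A\to\{-1,1\}$. On such an input, a party enters $x$ into $P$ and applies $\varphi$ to the answer. This is a binary synchronous box. Its correlator is $E=S^TPS$, where

$$S_{(x,a),(y,\varphi)}=1_{\{x=y\}}\varphi(a).$$

The sign functions span $\mathbb R^{\mathcal A}$, so $S$ has a right inverse $S'$, and $P=S'^TES'$. Hence $E$ is not symmetric positive semidefinite.

A real matrix is symmetric positive semidefinite exactly when its quadratic form is real and nonnegative on all complex vectors. So there is a complex vector $z$ with

$$z^*Ez=re^{i\theta},\qquad r>0,\quad 0<|\theta|\le\pi.$$

Let $k$ be the least positive integer with $k|\theta|>\pi/2$. Then $k|\theta|\le\pi$, so $\cos k\theta<0$.

Use $k$ copies of the binary box in parallel, each with its own input, and multiply the outputs. This gives a binary synchronous box with correlator $F=E^{\otimes k}$, whose inputs we number by $[m]$. Writing $z^{\otimes k}=w+iw'$ with $w,w'$ real, we have

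$$w^TFw+w'^TFw'=\operatorname{Re}\bigl[(z^*Ez)^k\bigr]=r^k\cos k\theta<0.$$

One of the two terms is negative, say $w^TFw$. Put $p_x=|w_x|/\|w\|_1$, and choose signs $s_x$ with $w_x=s_x|w_x|$. Each party multiplies its output on input $x$ by $s_x$. The box remains synchronous, its correlator is $D_{xy}=s_xs_yF_{xy}$, and

$$p^TDp=\frac{w^TFw}{\|w\|_1^2}<0.\qquad\square$$

In the next two lemmas we allow any binary box with inputs $[m]$, synchronous or not. Let $D$ be its correlator, let $p$ be a probability vector, and set

$$\delta=\frac1m\sum_x(1-D_{xx}),\qquad \mu=\frac1m\sum_xp_xD_{xx},\qquad \eta=-\frac1m\,p^TDp. \tag{3}$$

For a synchronous box, $\delta=0$ and $\mu=1/m$.

LEMMA 2. *Suppose Alice holds $(s,t)\in\{0,1\}^2$ and Bob holds $(s',t')\in\{0,1\}^2$, and that these pairs differ in $j$ positions. Using one copy of the box, a maximally entangled state of local dimension $2m$ and no communication, they can output signs whose product has mean $\kappa_j$, where*

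$$\kappa_0=1-\delta,\qquad \kappa_1=1-\delta-2\mu,\qquad \kappa_2=1-\delta-4\mu-4\eta. \tag{4}$$

PROOF. Let $v$ be the unit vector with $v_x=\sqrt{p_x}$, and let

$$R=I-2vv^T.$$

This reflection, familiar from Grover's algorithm [11], is symmetric and satisfies $R^2=I$. Let $e_1,\ldots,e_m$ be the standard basis of $\mathbb R^m$. For $x\in[m]$ and $\sigma\in\{-1,1\}$ define

$$\psi^{st}_{x,\sigma}=\frac1{\sqrt2}\bigl(R^se_x,\ \sigma R^te_x\bigr)\in\mathbb R^m\oplus\mathbb R^m.$$

With $U=R^{s+s'}$ and $V=R^{t+t'}$,

$$\bigl\langle\psi^{st}_{x,\sigma},\psi^{s't'}_{y,\tau}\bigr\rangle=\tfrac12\bigl(U_{xy}+\sigma\tau V_{xy}\bigr). \tag{5}$$

Taking $(s,t)=(s',t')$ shows that, for each $(s,t)$, the $2m$ vectors $\psi^{st}_{x,\sigma}$ form an orthonormal basis.

The parties share the state $(2m)^{-1/2}\sum_{l=1}^{2m}|l\rangle|l\rangle$. Alice measures in the basis for $(s,t)$ and obtains $(x,\sigma)$. Bob measures in the basis for $(s',t')$ and obtains $(y,\tau)$. Since the bases are real, the probability of these outcomes is the square of (5) divided by $2m$, namely

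$$Q(x,\sigma,y,\tau)=\frac1{8m}\bigl(U_{xy}+\sigma\tau V_{xy}\bigr)^2.$$

Expanding the square gives

$$\sum_{\sigma,\tau}\sigma\tau\,Q(x,\sigma,y,\tau)=\frac1mU_{xy}V_{xy}.$$

They now enter $x$ and $y$ into the box, receive $a$ and $b$, and output $\sigma a$ and $\tau b$. Given the measurement outcomes, $ab$ has mean $D_{xy}$. The product of the outputs therefore has mean

$$\frac1m\sum_{x,y}U_{xy}V_{xy}D_{xy}. \tag{6}$$

Exactly $j$ of the matrices $U,V$ equal $R$, and the others equal $I$. Hence

$$U_{xy}V_{xy}=\begin{cases}1_{\{x=y\}},&\text{if }j=0,\\ 1_{\{x=y\}}(1-2p_x),&\text{if }j=1,\\ 1_{\{x=y\}}(1-4p_x)+4p_xp_y,&\text{if }j=2.\end{cases}$$

Substituting in (6) gives (4). □

For a synchronous box, (2) follows from (4) because $d_j=(1-\kappa_j)/2$.

LEMMA 3. *Suppose Alice holds signs $a_1,a_2,a_3$ and Bob holds signs $b_1,b_2,b_3$, and that the products $z_i=a_ib_i$ are independent with mean $\rho$. With one fresh use of the procedure of Lemma 2, they can output signs whose product has mean*

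$$K(\rho)=(1-\delta+\eta)\rho-\eta\rho^3. \tag{7}$$

*The procedure does not depend on $\rho$.*

PROOF. Alice defines $(s,t)$ by $(-1)^s=a_1a_3$ and $(-1)^t=a_2a_3$. She applies Lemma 2 and multiplies its output by $a_3$. Bob does the same with $b_1,b_2,b_3$.

Put $\alpha=z_1z_3$ and $\beta=z_2z_3$. The number $j$ in Lemma 2 counts how many of $\alpha,\beta$ equal $-1$. Checking the three cases against (4) gives

$$\kappa_j=(1-\delta-2\mu-\eta)+(\mu+\eta)(\alpha+\beta)-\eta\,\alpha\beta.$$

Given the six signs, the product of the outputs therefore has mean

$$z_3\kappa_j=(1-\delta-2\mu-\eta)z_3+(\mu+\eta)(z_1+z_2)-\eta\,z_1z_2z_3.$$

Taking expectations and using independence gives (7). □

LEMMA 4. *Suppose $\delta=0$ and $0<\eta\le\frac12$. Let $\rho_0=\frac12$ and $\rho_{l+1}=K(\rho_l)$. Then*

$$0\le1-\rho_l\le\tfrac12\bigl(1-\tfrac34\eta\bigr)^l.$$

PROOF. From (7),

$$1-K(\rho)=(1-\rho)\bigl(1-\eta\rho(1+\rho)\bigr).$$

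For $\frac12\le\rho\le1$ the second factor lies in $[0,1-\frac34\eta]$. So $K$ maps $[\frac12,1]$ into itself, and the bound follows by induction. □

PROOF OF THEOREM 1. Take $k,m,D$ and $p$ from Lemma 1. Then $\delta=0$ and $\eta>0$. Since $D_{xx}=1$ and $p^TDp<0$, we have $m\ge2$. As $|p^TDp|\le1$, it follows that $\eta\le\frac12$.

Let $x,y\in\{0,1\}$ be the inputs to the PR box being simulated. We construct a protocol of level $l$ whose outputs have product with mean $(-1)^{xy}\rho_l$.

At level $0$ the parties share independent uniform bits $r,r'$. Alice outputs $(-1)^{xr'+rr'}$ and Bob outputs $(-1)^{ry}$. The product is

$$(-1)^{xy}(-1)^{(x+r)(y+r')},$$

which has mean $\frac12(-1)^{xy}$. At level $l+1$ they run level $l$ three times with independent resources and apply Lemma 3. For fixed $x,y$ the three products are independent. Since $K$ is odd, the new mean is $(-1)^{xy}\rho_{l+1}$.

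At the end both parties multiply their outputs by a shared uniform sign. Given its product, the output pair is then uniform. Its total variation distance from the PR box is therefore $(1-\rho_l)/2$. By Lemma 4 this is at most $\varepsilon$ for

$$l=\Bigl\lceil\frac{4}{3\eta}\ln\frac1\varepsilon\Bigr\rceil.$$

The number of copies of $P$ used is $k(3^l-1)/2\le 2k\,\varepsilon^{-3/(2\eta)}$. Since $\varepsilon\le\frac12$, this is at most $\varepsilon^{-C}$ for a suitable $C=C(P)$.

The last assertion follows by van Dam's argument [18]. For each $W\in\{0,1\}^n$ the parties simulate a PR box with error at most $\varepsilon2^{-n}$, with Alice entering $1_{\{X=W\}}$ and Bob entering $f(W,Y)$. With probability at least $1-\varepsilon$, the product of all their outputs is $(-1)^{f(X,Y)}$. Alice sends Bob the product of her own outputs. □

**6. Proof of Theorem 2.** Write Bob's answer as a sign $Z$, and let $T$ denote the transcript, which has at most $2^c$ values. It suffices to prove that for each value $\pi$ there are vectors $u_X,u'_Y$ of norm at most $1$ with

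$$\mathbb E\bigl[Z\,1_{\{T=\pi\}}\,\big|\,X,Y\bigr]=\langle u_X,u'_Y\rangle. \tag{8}$$

Indeed, the matrix $\bigl((-1)^{X\cdot Y}\bigr)$ has operator norm $2^{n/2}$, so

$$\Bigl|4^{-n}\sum_{X,Y}(-1)^{X\cdot Y}\langle u_X,u'_Y\rangle\Bigr|\le4^{-n}\,2^{n/2}\,2^{n}=2^{-n/2}.$$

Summing over $\pi$ gives $2\gamma\le2^{c-n/2}$, as required.

Fix $\pi$. We may assume that the shared state $\phi$ is pure and that each local measurement has one Kraus operator per outcome. Private coins are special cases of measurements. We may also assume that each party finishes by using all of the $N$ copies of $P$ that it has not yet used.

Let Alice run her part of the protocol alone, reading Bob's messages from $\pi$. If one of her own messages disagrees with $\pi$, she uses up her remaining copies and stops. This experiment is a finite tree depending only on $X$ and $\pi$. Each internal node is either the use of a copy or a measurement. A leaf $\omega$ specifies an input and output $(x_i,a_i)$ for each copy $i$. It also specifies the operator $M_\omega=L_\omega^*L_\omega$, where $L_\omega$ is the product of the Kraus operators along the path. Set $g(\omega)=1$ if all her messages agreed with $\pi$, and $g(\omega)=0$ otherwise.

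Define Bob's tree in the same way, with leaves $\omega'$, pairs $(y_i,b_i)$ and operators $M'_{\omega'}$. Let $h(\omega')$ be his answer $Z$ if all his messages agreed with $\pi$, and $0$ otherwise. Whichever party uses copy $i$ first, that copy contributes the factor $P(a_i,b_i|x_i,y_i)$ to the probability of a history. So the left side of (8) equals

$$\sum_{\omega,\omega'}g(\omega)h(\omega')\,\bigl\langle\phi,(M_\omega\otimes M'_{\omega'})\phi\bigr\rangle\prod_{i=1}^NP(a_i,b_i|x_i,y_i). \tag{9}$$

Since $P$ is positive, there are vectors $\xi_{xa}$ with $P(a,b|x,y)=\langle\xi_{xa},\xi_{yb}\rangle$. Since $P$ is synchronous, the vectors with a given $x$ are mutually orthogonal. The sums $\sum_a\xi_{xa}$ are unit vectors with pairwise inner products $1$, so they all equal a single vector $\xi$.

Let $\Pi_{xa}$ be the orthogonal projection onto the span of $\xi_{xa}$. For each $x$, add to one of these projections the projection onto the orthogonal complement of all the $\xi_{xa}$. Then

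$$\sum_a\Pi_{xa}=I,\qquad \Pi_{xa}\xi=\xi_{xa}.$$

Put $\Psi=\xi^{\otimes N}\otimes\phi$, and define positive semidefinite operators

$$A_\omega=\Bigl(\bigotimes_{i=1}^N\Pi_{x_ia_i}\Bigr)\otimes M_\omega\otimes I,\qquad B_{\omega'}=\Bigl(\bigotimes_{i=1}^N\Pi_{y_ib_i}\Bigr)\otimes I\otimes M'_{\omega'}.$$

Then (9) equals $\langle A\Psi,B\Psi\rangle$, where $A=\sum_\omega g(\omega)A_\omega$ and $B=\sum_{\omega'}h(\omega')B_{\omega'}$.

Extend the definition of $A_\omega$ to the internal nodes of Alice's tree by putting the identity in the factors of unused copies. At the use of a copy the projections sum to the identity, and at a measurement the Kraus operators satisfy $\sum_l L_l^*L_l=I$. In both cases the operators of the children sum to the operator of the parent. Hence $\sum_\omega A_\omega=I$, and $-I\preceq A\preceq I$. The same argument gives $-I\preceq B\preceq I$.

For fixed $\pi$, the operator $A$ depends only on $X$ and the operator $B$ only on $Y$. Taking $u_X=A\Psi$ and $u'_Y=B\Psi$ proves (8). □

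**7. Remarks.** Exact synchronicity is not needed for a collapse. Let $D$ be the correlator of any binary box with inputs $[m]$, and suppose that some real vector $w$ with $\|w\|_1=1$ satisfies

$$w^TDw+\sum_x(1-D_{xx})<0. \tag{10}$$

After changing signs as in Lemma 1, this says that $\eta>\delta$ in (3). Put $\rho_*=\sqrt{(\eta-\delta)/(2\eta)}$. By (7),

$$K(\rho)\ge\bigl(1+\tfrac12(\eta-\delta)\bigr)\rho\qquad\text{for }0\le\rho\le\rho_*.$$

As in [4], let the parties share a uniform guess $W$ for Bob's input. Alice outputs $(-1)^{f(X,W)}$, while Bob outputs $1$ if $W=Y$ and an independent uniform sign otherwise. The product has mean $2^{-n}(-1)^{f(X,Y)}$. They apply Lemma 3 recursively until its magnitude, which does not depend on $X,Y$, first exceeds $\rho_*$. One bit then computes $f$ with probability at least $(1+\rho_*)/2$. Condition (10) is open, and the correlator constructed in Lemma 1 depends continuously on $P$. So every synchronous box that is not positive has a neighborhood of collapsing boxes.

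This neighborhood shrinks as the box approaches the positive ones. A noisy PR box just above the quantum value has an arbitrarily small violation but a fixed amount of noise on every pair of inputs. We know of no way to obtain (10) from it, which is why the first question of Section 2 remains open.

Finally, the measurement in Lemma 2 is itself a fixed quantum box, so the simulation in Theorem 1 is a classical wiring of copies of that box and of $P$. Consider any set of boxes that contains the quantum boxes, is closed under wirings and limits, and omits the PR box. By Theorem 1, all of its synchronous members are positive.
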